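\documentclass[10pt]{extarticle}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,tikz-cd,titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}[hang]{\normalfont\large\bfseries\centering}{\S\,\thesection}{1em}{}
\titleformat{\subsection}[hang]{\normalfont\bfseries}{\S\,\thesubsection}{1em}{}

\newtheoremstyle{statement}{1em}{1em}{\itshape}{0em}{\bfseries}{.}{0.5em}{(\thmnumber{#2}) \thmname{#1}}
\newtheoremstyle{upright}{1em}{1em}{}{0em}{\bfseries}{.}{0.5em}{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{upright}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate,1]{label={(\roman*)}}

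\newcommand{\F}{\mathbb F}
\newcommand{\seq}{\subseteq}

\title{\textbf{\large Zero Products over Duo Rings:\\ A Polynomial Ring over a Duo Ring Need Not Be Semicommutative}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finite duo ring $R$ for which $R[x]$ is not semicommutative. This settles a question arising from the work of Hirano and of Camillo and Nielsen on McCoy rings. There is such an algebra over every finite field $\F_q$, and it can be taken to be local, reversible and Frobenius. We also show that among Noetherian duo rings, finite residue fields are the only cause of this behaviour: if $fg=0$ but $fRg\neq0$, then $R$ has a residue field with fewer than $\deg f+\deg g$ elements. Our examples show that this bound is sharp for every $q$. We close with a conjecture and two questions.
\end{abstract}

\section{Introduction}\label{sec:intro}

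All rings are associative with identity, and the variable $x$ is central. A ring $R$ is \textit{duo} if $aR=Ra$ for all $a\in R$. Equivalently, each one-sided ideal of $R$ is two-sided. These rings were introduced by Feller \cite{Fel58}. A ring is \textit{semicommutative} if $ab=0$ implies $aRb=0$, a condition studied by Bell \cite{Bel70}. It is \textit{reversible} if $ab=0$ implies $ba=0$ \cite{Coh99}.

In a duo ring we can rewrite $arb$ as $r'ab$, so duo rings are semicommutative. For example, let $K$ be an algebraic closure of $\F_p$, and consider the skew polynomial ring $K[t;\sigma]$ with $tc=c^pt$. For $N\geq2$, the quotient $K[t;\sigma]/(t^N)$ is a noncommutative duo ring whose ideals are the powers of $(t)$.

The duo property itself almost never survives in a polynomial ring: $R[x]$ is duo only when $R$ is commutative (see \cite{HHKP95,Mar04}). This paper is about the weaker conclusion in the following question.
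\begin{enumerate}[label={},leftmargin=10pt]
\item \textbf{(Q).} If $R$ is a duo ring, must $R[x]$ be semicommutative?
\end{enumerate}

The question comes from attempts to extend McCoy's theorem on zero divisors \cite{McC42} to noncommutative rings. A ring is \textit{McCoy} if, whenever $f,g\in R[x]$ are nonzero and $fg=0$, there are nonzero $r,s\in R$ with $fr=0$ and $sg=0$. Hirano's work \cite{Hir02} shows that $R$ is McCoy whenever $R[x]$ is semicommutative. However, Huh, Lee and Smoktunowicz \cite{HLS02} found a semicommutative ring $R$ for which $R[x]$ is not semicommutative, and Kim and Lee \cite{KL03} found a reversible one. These rings are truncations of free algebras and are not duo. Nielsen \cite{Nie06} then showed that a semicommutative ring need not be McCoy, while Camillo and Nielsen \cite{CN08} proved that every duo ring is McCoy (see also the preprint \cite{Car15} on the one-sided case). A positive answer to (Q) would have made the last result a special case of Hirano's.\footnote{We recall (Q) from \cite{CN08}, as a question going back to Hirano, but have not been able to recheck its original wording. We know of no earlier answer.} The answer is known to be positive for Armendariz rings \cite{RC97}, and it is easily seen to be positive for algebras over an infinite field.

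Our main result, Theorem (\ref{thm:main}), is that the answer to (Q) is negative. For every prime power $q$ we give a finite duo $\F_q$-algebra $R$, nonzero elements $z,e\in R$, and polynomials $f,g\in R[x]$ with $\deg f+\deg g=q+1$ such that
\[
fg=0\qquad\text{and}\qquad fzg=(x^q-x)\,e .
\]
Our second result, Theorem (\ref{thm:noeth}), is a converse. If $R$ is a Noetherian duo ring in which $fg=0$ but $fRg\neq0$, then $R$ has a residue field with fewer than $\deg f+\deg g$ elements. The relations between the conditions above are now as follows.
\begin{center}
\begin{tikzcd}[column sep=7em,row sep=2.5em]
R\text{ duo}
\arrow[r,dashed,"\text{fails, by (\ref{thm:main})}","\text{holds as in (\ref{cor:infinite})}"']
\arrow[dr,Rightarrow,"\text{\cite{CN08}}"']
& R[x]\text{ semicommutative}\arrow[d,Rightarrow,"\text{\cite{Hir02}}"]\\
& R\text{ McCoy}
\end{tikzcd}
\end{center}
The proofs are self-contained and do not use any of the results quoted above.

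\tableofcontents

\subsection{Summary}

Subsection \ref{sec:prelim} collects elementary facts about duo rings, and shows how central scalars can be used to test a polynomial identity.

Section \ref{sec:cubic} attaches a Frobenius algebra to each trilinear form that is invariant under cyclic permutations. Lemma (\ref{lem:criterion}) reduces the duo property of this algebra to a single condition on the form.

Section \ref{sec:example} contains the counterexample. We start with a commutative multiplication whose zero products can be listed completely. We then perturb it by a term that vanishes on all of these zero products, but detects a zero product of polynomials.

Section \ref{sec:noeth} proves the converse. We reduce to a local ring with nilpotent maximal ideal, and show that there are two possibilities. Either the ring has many central elements, or its ideals are so constrained that $R[x]$ is semicommutative for a different reason.

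Section \ref{sec:questions} discusses what remains open.

\subsection{Preliminaries on Duo Rings}\label{sec:prelim}

Every quotient of a duo ring is duo. If $M$ is a maximal ideal of a duo ring $R$, then $M$ is also a maximal left ideal, so $R/M$ is a division ring. We call these quotients the \textit{residue division rings} of $R$. The finite ones are fields, by Wedderburn's theorem. A duo ring is \textit{Noetherian} if it has the ascending chain condition on ideals; there is no difference here between left, right and two-sided ideals.

Since $x$ is central, $R[x]$ is semicommutative if and only if $fg=0$ implies $fRg=0$ for all $f,g\in R[x]$. The following interpolation argument is well known.

\begin{lemma}\label{lem:interpolation}
Let $R$ be semicommutative, and let $f,g\in R[x]$ satisfy $fg=0$, $\deg f\leq m$ and $\deg g\leq n$. If $R$ contains $m+n$ central elements whose pairwise differences are units, then $fRg=0$.
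\end{lemma}
\begin{proof}
Fix $r\in R$ and put $h=frg$. Let $a$ be the coefficient of $x^m$ in $f$, and $b$ the coefficient of $x^n$ in $g$. Then $ab=0$, so $arb=0$, and hence $\deg h<m+n$.

Evaluation at a central element $c$ is a ring homomorphism. Thus $f(c)g(c)=0$, and so $h(c)=f(c)rg(c)=0$. The Vandermonde matrix of the $m+n$ given elements is invertible over the centre of $R$. Therefore $h=0$.
\end{proof}

So an $\F_q$-algebra can only give a counterexample to (Q) if $\deg f+\deg g\geq q+1$. On the other hand, the lemma may say very little about a ring with a large residue field. The ring $K[t;\sigma]/(t^N)$ above has an infinite residue field, but its centre is $\F_p$.

\section{The Algebra of a Cyclic Form}\label{sec:cubic}

Let $k$ be a field and $U$ a finite-dimensional $k$-vector space. We call a trilinear form $T\colon U\times U\times U\to k$ \textit{cyclic} if $T(u,v,w)=T(v,w,u)$ for all $u,v,w\in U$. Given such a form, consider the graded vector space
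\[
R_T=k\oplus U\oplus U^*\oplus ke ,
\]
whose summands have degrees $0,1,2,3$. We let $1\in k$ act as the identity, declare all products of total degree at least $4$ to be zero, and set
\[
uv=T(u,v,-)\in U^*,\qquad u\lambda=\lambda u=\lambda(u)e\qquad(u,v\in U,\ \lambda\in U^*).
\]
Associativity only has to be checked on three elements of $U$, and there
\[
(uv)w=T(u,v,w)e=T(v,w,u)e=u(vw).
\]
Thus $R_T$ is a local $k$-algebra with residue field $k$. Its maximal ideal $M$ consists of the elements with no component in degree $0$, and $M^4=0$.

Let $\tau\colon R_T\to k$ be the coefficient of $e$. The bilinear form $(a,b)\mapsto\tau(ab)$ pairs $k$ with $ke$ and $U$ with $U^*$, so it is symmetric and nondegenerate. In other words, $R_T$ is a symmetric Frobenius algebra.

Using such a form to compare the duo and reversible properties is a familiar idea for group algebras (compare \cite{Mar02,BL07}). In our setting it gives the following criterion.

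\begin{lemma}\label{lem:criterion}
The following are equivalent.
\begin{enumerate}
\item $R_T$ is duo.
\item $R_T$ is reversible.
\item For all $u,v\in U$, if $T(u,v,-)=0$ then $T(v,u,-)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R=R_T$, and take orthogonal complements with respect to $\tau(ab)$. By symmetry and nondegeneracy, for each $a\in R$ we have
\begin{align*}
(aR)^\perp&=\{b:\tau(bar)=0\text{ for all }r\}=\{b:ba=0\},\\
(Ra)^\perp&=\{b:\tau(rab)=0\text{ for all }r\}=\{b:ab=0\}.
\end{align*}
A subspace is determined by its orthogonal complement, so (i) and (ii) are equivalent. Condition (iii) is the special case of (ii) for elements of $U$.

Now assume (iii), and suppose $ab=0$. If either factor is a unit then the other is zero, so we may assume $a,b\in M$. Let $u,v\in U$ and $\lambda,\mu\in U^*$ be the components of $a,b$ in degrees $1$ and $2$, respectively. Then
\[
ab=uv+\big(\lambda(v)+\mu(u)\big)e,\qquad ba=vu+\big(\lambda(v)+\mu(u)\big)e .
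\]
Both summands of $ab$ vanish, since they have different degrees. By (iii) we get $vu=0$, and so $ba=0$.
\end{proof}

\section{A Duo Ring Whose Polynomial Ring Is Not Semicommutative}\label{sec:example}

Throughout this section, $q$ is a prime power and $m,n\geq1$ are integers with $m+n=q+1$. All vector spaces are over $\F_q$.

As in the examples of \cite{HLS02,KL03}, we exploit the fact that a polynomial identity can only be specialized at finitely many points of the ground field. Those examples are obtained by imposing enough relations on a free algebra. The duo property is different, because it asks for the existence of an element $r'$ with $ar=r'a$ for every pair $a,r$. Lemma (\ref{lem:criterion}) will supply all of these elements at once.

\subsection{Zero Products of Linear Forms}

Let $V$ be the vector space with basis
\[
a_0,\dots,a_m,\quad b_0,\dots,b_n,\quad z .
\]
We regard $V$ as the space of linear forms in the commutative polynomial ring $S$ on these variables. Let $W$ be the space of quadratic forms in $S$, modulo the span of the forms
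\[
c_\ell=\sum_{i+j=\ell}a_ib_j\qquad(0\leq\ell\leq q+1).
\]
For $u,v\in V$, we write $u*v\in W$ for the class of their product in $S$. This is a symmetric bilinear map $V\times V\to W$.

The polynomial $x^q-x$ splits over $\F_q$, so we may choose a factorization
\[
x^q-x=\varphi(x)\psi(x),\qquad\deg\varphi=m,\quad\deg\psi=n-1 .
\]
Write $\varphi=\sum_{i=0}^m\varphi_ix^i$ and $\psi=\sum_{j=0}^n\psi_jx^j$, where $\psi_n=0$. Define linear functionals $\alpha,\beta,\zeta$ on $V$ by
\[
\alpha(a_i)=\varphi_i,\qquad\beta(b_j)=\psi_j,\qquad\zeta(z)=1,
\]
with each functional vanishing on all the other basis vectors. Finally, put
\[
E(u,v,w)=\beta(u)\alpha(v)\zeta(w)+\beta(v)\alpha(w)\zeta(u)+\beta(w)\alpha(u)\zeta(v).
\]
This is a cyclic trilinear form on $V$. The next lemma is the only place where we use the size of the ground field.

\begin{lemma}\label{lem:zero}
If $u,v\in V$ and $u*v=0$, then $E(u,v,-)=0$ and $E(v,u,-)=0$.
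\end{lemma}
\begin{proof}
We may assume that $u$ and $v$ are nonzero. In $S$ we have $uv=\sum_\ell\mu_\ell c_\ell$ for some $\mu_\ell\in\F_q$. Give $S$ the $\mathbb Z^3$-grading by degree in the $a_i$, degree in the $b_j$, and degree in $z$. Then $uv$ is nonzero and homogeneous of degree $(1,1,0)$. Factors of a nonzero homogeneous element of $S$ are homogeneous. The statement is symmetric in $u$ and $v$, so we may therefore assume that
\[
u=\sum_{i=0}^mu_ia_i,\qquad v=\sum_{j=0}^nv_jb_j .
\]
Comparing coefficients gives $u_iv_j=\mu_{i+j}$, and in particular
\begin{equation}\tag{$*$}\label{eq:hankel}
u_{i+1}v_j=u_iv_{j+1}\qquad(0\leq i<m,\ 0\leq j<n).
\end{equation}
We claim that $\mu_q=\mu_1$.

First suppose $u_0\neq0$, and put $c=u_1/u_0$. Taking $i=0$ in \eqref{eq:hankel} gives $v_j=c^jv_0$ for all $j$, so $v_0\neq0$. Taking $j=0$ then gives $u_i=c^iu_0$ for all $i$. Hence $\mu_\ell=c^\ell u_0v_0$, and the claim follows from $c^q=c$.

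Now suppose $u_0=0$. There is some $i<m$ with $u_i=0$ and $u_{i+1}\neq0$. By \eqref{eq:hankel} we have $v_j=0$ for all $j<n$, so $v_n\neq0$. Taking $j=n-1$ in \eqref{eq:hankel} shows that $u_0=\dots=u_{m-1}=0$. Hence $\mu_\ell=0$ for all $\ell<m+n=q+1$, and the claim holds again.

Since $\varphi\psi=x^q-x$, the claim gives
\[
\alpha(u)\beta(v)=\sum_{i,j}\varphi_i\psi_j\mu_{i+j}=\mu_q-\mu_1=0 .
\]
We also have $\zeta(u)=\zeta(v)=\beta(u)=0$. Therefore $E(u,v,w)=\beta(u)\alpha(v)\zeta(w)=0$ and $E(v,u,w)=\beta(v)\alpha(u)\zeta(w)=0$ for every $w\in V$.
\end{proof}

\subsection{The Main Theorem}

We now enlarge $V$ by the dual of $W$. This ensures that any zero product of degree-one elements lies over one of the zero products in Lemma (\ref{lem:zero}).

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, and let $m,n\geq1$ satisfy $m+n=q+1$. There is a local, reversible, duo, symmetric Frobenius $\F_q$-algebra $R$ of dimension $(q+4)(q+5)+6$ with the following properties.
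\begin{enumerate}
\item The residue field of $R$ is $\F_q$, and its maximal ideal $M$ satisfies $M^4=0$.
\item There are $f,g\in R[x]$ of degrees $m,n$, and nonzero $z,e\in R$, such that
\[
fg=0,\qquad fzg=(x^q-x)e,\qquad gf\neq0 .
\]
\end{enumerate}
In particular, $R[x]$ is neither semicommutative nor reversible.
\end{theorem}
\begin{proof}
Put $U=V\oplus W^*$. For $\hat u=(u,\lambda)$, $\hat v=(v,\mu)$ and $\hat w=(w,\nu)$ in $U$, define
\[
T(\hat u,\hat v,\hat w)=\lambda(v*w)+\mu(w*u)+\nu(u*v)+E(u,v,w).
\]
The sum of the first three terms is invariant under all permutations of $\hat u,\hat v,\hat w$, and $E$ is cyclic. So $T$ is cyclic. Let $R=R_T$. By Section \ref{sec:cubic}, this is a local symmetric Frobenius algebra satisfying (i). We have $\dim V=q+4$ and $\dim W=\binom{q+5}{2}-(q+2)$, so
\[
\dim R=2+2\dim U=(q+4)(q+5)+6 .
\]

Next we check condition (iii) of Lemma (\ref{lem:criterion}). Suppose $T(\hat u,\hat v,-)=0$. Evaluating at $\hat w=(0,\nu)$ gives $\nu(u*v)=0$ for every $\nu\in W^*$, so $u*v=0$. By Lemma (\ref{lem:zero}), for every $\hat w$ we have
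\[
T(\hat v,\hat u,\hat w)=T(\hat u,\hat v,\hat w)+E(v,u,w)-E(u,v,w)=0 .
\]
Hence $R$ is duo and reversible.

It remains to prove (ii). Regard $V$ as a subspace of $U\seq R$, and set
\[
f=\sum_{i=0}^ma_ix^i,\qquad g=\sum_{j=0}^nb_jx^j .
\]
From the definition of $E$ we find
\[
E(a_i,b_j,w)=0,\qquad E(b_j,a_i,w)=\varphi_i\psi_j\,\zeta(w),\qquad E(a_i,z,b_j)=\varphi_i\psi_j .
\]
The coefficient of $x^\ell$ in $fg$ is the element of $U^*$ given by
\[
(w,\nu)\longmapsto\nu\Big(\sum_{i+j=\ell}a_i*b_j\Big)+\sum_{i+j=\ell}E(a_i,b_j,w).
\]
This is zero, since $c_\ell$ vanishes in $W$. Thus $fg=0$. The same calculation gives $gf=(x^q-x)\hat\zeta\neq0$, where $\hat\zeta\in U^*$ is the functional $(w,\nu)\mapsto\zeta(w)$. Finally, $a_izb_j=T(a_i,z,b_j)e=\varphi_i\psi_je$, and therefore
\[
fzg=\varphi(x)\psi(x)e=(x^q-x)e .\qedhere
\]
\end{proof}

\begin{example}
Take $q=2$, $m=1$ and $n=2$, with $\varphi=x$ and $\psi=1+x$. We obtain a duo ring with $2^{48}$ elements in which
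\[
(a_0+a_1x)(b_0+b_1x+b_2x^2)=0,\qquad(a_0+a_1x)\,z\,(b_0+b_1x+b_2x^2)=(x+x^2)e .
\]
Substituting an element of $\F_4\setminus\F_2$ for $x$ shows that $R\otimes_{\F_2}\F_4$ is not semicommutative, although $R$ is duo.
\end{example}

\section{Noetherian Duo Rings}\label{sec:noeth}

In this section we show that the degree restriction of Lemma (\ref{lem:interpolation}) holds in every Noetherian duo ring, with the size of the residue division rings in place of the number of central scalars.

\subsection{Reduction to a Nilpotent Maximal Ideal}

Localizations of duo rings need not be duo \cite{Bru75}, so we work with quotients. The following is the duo version of the classical argument that an irreducible ideal of a Noetherian ring is primary.

\begin{lemma}\label{lem:reduction}
Let $R$ be a Noetherian duo ring, and let $s\in R$ be nonzero. There is an ideal $I$ with $s\notin I$ such that $R/I$ is local with nilpotent maximal ideal.
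\end{lemma}
\begin{proof}
Choose $I$ maximal among the ideals not containing $s$, and replace $R$ by $R/I$. Now every nonzero ideal contains $s$. Hence $Rs$ is a minimal left ideal, and $M=\{a\in R:as=0\}$ is a maximal left ideal. It follows that $M$ is an ideal and $R/M$ is a division ring.

Let $a\in M$. By the chain condition, there is $k\geq1$ such that $a^k$ and $a^{2k}$ have the same right annihilator. If $a^k\neq0$, then the ideal $a^kR$ contains $s$, say $s=a^kt$. Then $a^{2k}t=a^ks=0$, and so $s=a^kt=0$, which is a contradiction. Thus $a$ is nilpotent.

Since $(Ra)^k=Ra^k$, the ideal $Ra$ is nilpotent for each $a\in M$. The ideal $M$ is a finite sum of such ideals, so it is nilpotent. Therefore $R$ is local with maximal ideal $M$.
\end{proof}

\subsection{Twisted and Untwisted Rings}

Let $\Delta$ be a division ring. We say that a $\Delta$-bimodule $X$ is \textit{normal} if $\Delta v=v\Delta$ for every $v\in X$. We say that $X$ has \textit{twist} $\sigma$ if $\sigma$ is an automorphism of $\Delta$ such that $vc=\sigma(c)v$ for all $v\in X$ and $c\in\Delta$. A nonzero bimodule has at most one twist.

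\begin{lemma}\label{lem:bimodule}
Let $X$ be a nonzero normal $\Delta$-bimodule. If $\Delta$ is commutative, then $X$ has a twist. If $\Delta$ is not commutative, then $X$ has dimension one as a left vector space.
\end{lemma}
\begin{proof}
For each nonzero $v\in X$, the formula $vc=\sigma_v(c)v$ defines an automorphism $\sigma_v$ of $\Delta$. For nonzero $d\in\Delta$ we have $\sigma_{dv}(c)=d\sigma_v(c)d^{-1}$. If $v$ and $w$ are left linearly independent, then expanding $(v+w)c$ gives $\sigma_v=\sigma_{v+w}=\sigma_w$. When $\Delta$ is commutative, these two facts show that $\sigma_v$ does not depend on $v$.

Suppose that $X$ has left dimension at least two. Choose independent $v$ and $w$. For nonzero $d\in\Delta$ we get $\sigma_{dv}=\sigma_w=\sigma_v$, so $d$ commutes with $\sigma_v(\Delta)=\Delta$. Hence $\Delta$ is commutative.
\end{proof}

For the rest of this subsection, $R$ is a local duo ring with nilpotent maximal ideal $M$, and $\Delta=R/M$. We put $M^0=R$. The \textit{order} of a nonzero $a\in R$ is the largest $i$ with $a\in M^i$, and the order of a nonzero $f\in R[x]$ is the largest $i$ with $f\in M^i[x]$.

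We will use the equality
\[
aM=Ma\qquad(a\in R).
\]
To see this, let $a\neq0$ and $c\in M$, and write $ac=c'a$. If $c'$ were a unit, then $a=(c')^{-k}ac^k=0$ for large $k$. So $c'\in M$ and $aM\seq Ma$. The other inclusion is symmetric.

If $I\seq J$ are ideals with $MJ+JM\seq I$, then $J/I$ is a normal $\Delta$-bimodule, because $R$ is duo. This applies to each layer $M^i/M^{i+1}$. When $\Delta$ is commutative, let $\sigma$ be the twist of $M/M^2$, taking $\sigma=\mathrm{id}$ if $M=0$. The layer $M^i/M^{i+1}$ is additively generated by products of $i$ elements of $M$ when $i\geq1$, so it has twist $\sigma^i$. This also holds for $i=0$.

We call $R$ \textit{untwisted} if $\Delta$ is commutative and $\sigma=\mathrm{id}$, and \textit{twisted} otherwise. Untwisted rings have enough central elements for interpolation.

\begin{lemma}\label{lem:untwisted}
Suppose $R$ is untwisted and $d$ is an integer with $0\leq d\leq|\Delta|$. Then $R$ has $d$ central elements whose pairwise differences are units.
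\end{lemma}
\begin{proof}
It suffices to find $d$ central elements with distinct images in $\Delta$. If $\Delta$ has characteristic zero, we may take integers. So let $\Delta$ have characteristic $p>0$, and note that $p\in M$.

Say that $c\in R$ has \textit{depth} $k$ if $ca-ac\in M^{i+k}$ for all $i\geq0$ and $a\in M^i$. Since $R$ is untwisted, every element has depth $1$. We claim that if $c$ has depth $k\geq1$, then $c^p$ has depth $k+1$. Let $L$ and $P$ be left and right multiplication by $c$, and put $D=L-P$. These operators commute, so
\[
L^p-P^p=D^p+\sum_{t=1}^{p-1}\binom ptP^{p-t}D^t .
\]
The operator $D^p$ maps $M^i$ into $M^{i+pk}\seq M^{i+k+1}$. Each term of the sum is divisible by both $p$ and $D$, so it also maps $M^i$ into $M^{i+k+1}$. This proves the claim.

If $M^N=0$, it follows that $c^{p^N}$ is central for every $c\in R$. The map $c\mapsto c^{p^N}$ is injective on the field $\Delta$, which proves the lemma.
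\end{proof}

In a twisted ring, consecutive layers have incompatible bimodule structures. The duo property can then only hold if each element generates all the layers below it.

\begin{lemma}\label{lem:rigid}
Suppose $R$ is twisted. If $a\in R$ has order $i$, then $aM=Ma=M^{i+1}$.
\end{lemma}
\begin{proof}
Suppose that $Ma\neq M^{i+1}$, and put $I=Ma+M^{i+2}$. If $I=M^{i+1}$, then repeated substitution gives $M^{i+1}=Ma+M^k$ for every $k>i$, contrary to the nilpotence of $M$. So $I\subsetneq M^{i+1}$.

Since $aM=Ma$, the quotient $X=(Ra+M^{i+1})/I$ is killed by $M$ on both sides, and is therefore a normal $\Delta$-bimodule. Its sub-bimodule $Y=M^{i+1}/I$ is a nonzero quotient of $M^{i+1}/M^{i+2}$. The quotient $X/Y$ is a nonzero sub-bimodule of $M^i/M^{i+1}$.

Thus $X$ has left dimension at least two. By Lemma (\ref{lem:bimodule}), $\Delta$ is commutative and $X$ has a twist. This twist equals $\sigma^{i+1}$ by restriction to $Y$, and equals $\sigma^i$ by passing to $X/Y$. Hence $\sigma=\mathrm{id}$, a contradiction.
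\end{proof}

\begin{prop}\label{prop:twisted}
If $R$ is twisted, or if $M^3=0$, then $R[x]$ is semicommutative.
\end{prop}
\begin{proof}
Let $f,g\in R[x]$ be nonzero, of orders $i$ and $j$, with $fg=0$. Let $a$ be the coefficient of the highest power of $x$ in $f$ whose coefficient is not in $M^{i+1}$, say the power $x^s$. Define $b$ and $x^t$ in the same way for $g$ and $M^{j+1}$. The coefficient of $x^{s+t}$ in $fg$ is congruent to $ab$ modulo $M^{i+j+1}$. Hence
\[
ab\in M^{i+j+1}.
\]

Suppose first that $R$ is twisted. By Lemma (\ref{lem:rigid}),
\[
aMb=M^{i+1}b=M^iM^{j+1}=M^{i+j+1}.
\]
So $ab=acb$ for some $c\in M$, that is, $a(1-c)b=0$. Since $R$ is semicommutative, $a(1-c)Rb=0$. As $1-c$ is a unit, we get $aRb=0$. In particular,
\[
ab=0\qquad\text{and}\qquad M^{i+j+1}=0 .
\]
If $\Delta$ is not commutative, each nonzero layer is one-dimensional by Lemma (\ref{lem:bimodule}). Then $M^i=Ra+M^{i+1}=Ra$, and similarly $M^j=bR$. Thus $M^{i+j}=RabR=0$, and so $fRg=0$. If $\Delta$ is commutative, fix $r\in R$, and choose $r'\in R$ whose residue is $\sigma^i$ of the residue of $r$. Then $fr-r'f\in M^{i+1}[x]$, so $frg=r'fg=0$.

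Now suppose that $R$ is untwisted and $M^3=0$. If $i=0$, then $a$ is a unit and $b\in M^{j+1}$, which is false. So $i\geq1$, and likewise $j\geq1$. For $r\in R$ we have $fr-rf\in M^2[x]$, and therefore $frg=rfg=0$.
\end{proof}

In particular, the condition $M^4=0$ in Theorem (\ref{thm:main}) cannot be improved to $M^3=0$.

\subsection{The Sharp Bound}

\begin{theorem}\label{thm:noeth}
Let $R$ be a Noetherian duo ring, and let $f,g\in R[x]$ satisfy $fg=0$ and $fRg\neq0$. Then $R$ has a maximal ideal $M$ such that
\[
|R/M|<\deg f+\deg g .
\]
\end{theorem}
\begin{proof}
Choose $r\in R$ and a nonzero coefficient $s$ of $frg$. Let $I$ be the ideal given by Lemma (\ref{lem:reduction}), and write $\bar R=R/I$. Then $\bar f\bar g=0$ and $\bar f\bar r\bar g\neq0$. By Proposition (\ref{prop:twisted}), the ring $\bar R$ is untwisted.

Let $\Delta$ be the residue field of $\bar R$, which is also a residue field of $R$. If $|\Delta|\geq\deg f+\deg g$, then Lemmas (\ref{lem:untwisted}) and (\ref{lem:interpolation}) give $\bar f\bar R\bar g=0$. This is a contradiction.
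\end{proof}

\begin{cor}\label{cor:infinite}
If $R$ is a Noetherian duo ring with no finite residue field, then $R[x_1,\dots,x_k]$ is semicommutative for every $k$.
\end{cor}
\begin{proof}
The case $k=1$ is Theorem (\ref{thm:noeth}). In general, let $fg=0$ and $r\in R$. Choose $D$ larger than the degree of $frg$ in each variable. The homomorphism $x_i\mapsto x^{D^{i-1}}$ sends $frg$ to zero by the case $k=1$, and it sends distinct monomials of $frg$ to distinct powers of $x$. So $frg=0$.
\end{proof}

Together, our two theorems determine exactly which degrees can occur.

\begin{cor}
Let $q$ be a prime power and let $m,n\geq1$. The following are equivalent.
\begin{enumerate}
\item $m+n\leq q$.
\item Let $R$ be any Noetherian duo ring whose residue division rings all have at least $q$ elements. If $f,g\in R[x]$ satisfy $fg=0$, $\deg f\leq m$ and $\deg g\leq n$, then $fRg=0$.
\end{enumerate}
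\end{cor}
\begin{proof}
Theorem (\ref{thm:noeth}) shows that (i) implies (ii). If $m+n>q$, choose $1\leq m'\leq m$ and $1\leq n'\leq n$ with $m'+n'=q+1$. The ring given by Theorem (\ref{thm:main}) for $m'$ and $n'$ violates (ii).
\end{proof}

\section{Some Remaining Questions}\label{sec:questions}

The chain condition was used only in Lemma (\ref{lem:reduction}), to make the maximal ideal nilpotent. We expect that Theorem (\ref{thm:noeth}) holds without it, but we have not proved this.

\begin{conjecture}
If $R$ is a duo ring with no finite residue field, then $R[x]$ is semicommutative.
\end{conjecture}

As in the proof of Theorem (\ref{thm:noeth}), it is enough to treat rings with a smallest nonzero ideal. The difficulty is that an element of depth $k$ for every $k$ need no longer be central, and that the powers of the maximal ideal need no longer describe the ring.

Theorem (\ref{thm:main}) also answers (Q) for \textit{left duo} rings, meaning rings with $aR\seq Ra$ for all $a$. Our proof of the converse uses both inclusions.

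\begin{question}
Does Theorem (\ref{thm:noeth}) hold for left Noetherian, left duo rings?
\end{question}

Finally, our examples are reversible, but they do not satisfy the stronger condition that $abc=0$ implies $acb=0$. Indeed, if $\varphi_i\psi_j\neq0$, then $a_ib_jz=0$ while $a_izb_j\neq0$.

\begin{question}
Let $R$ be a duo ring in which $abc=0$ implies $acb=0$. Must $R[x]$ be semicommutative?
\end{question}

\end{document}
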